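\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\tH}{\widetilde H}
\newcommand{\scrD}{\mathscr D}
\newcommand{\cP}{\mathcal P}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ccap}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dimH}{\operatorname{dim_H}}

\title[Density of test functions on non-Lipschitz sets]{Density of test functions in Sobolev spaces on non-Lipschitz sets: Wiener criteria, periodicity and exceptional boundary sets}
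\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the test functions on an open set $\Omega\subset\R^n$ are dense in the space of $H^s(\R^n)$ distributions supported in $\ol\Omega$. Chandler-Wilde, Hewett and Moiola proved density for $|s|\le1$ ($|s|\le1/2$ if $n=1$) when $\Omega$ is $C^0$ outside certain countable sets. We characterise the permissible exceptional sets for every $n$ and every real $s$. For arbitrary open sets we give a necessary and sufficient condition of Wiener type, and for $n\le3$ one that involves only Bessel capacities and Lipschitz graphs. It follows that for $n\le3$ density is $1$-periodic in $s$ on each of the half-lines $s>n/2$ and $s<-n/2$. This periodicity fails in every dimension $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the identity
\begin{equation}\label{eq:main}
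\tH^s(\Omega)=H^s_{\ol\Omega},
\end{equation}
where $\Omega\subset\R^n$ is open, $\tH^s(\Omega)$ is the closure of $\scrD(\Omega)$ in $H^s(\R^n)$, and $H^s_{\ol\Omega}$ consists of the elements of $H^s(\R^n)$ supported in $\ol\Omega$. When \eqref{eq:main} holds we call $\Omega$ \emph{$s$-stable}. Stability ensures that coercive variational problems on $\Omega$ have the same limit whether $\Omega$ is approximated from inside or from outside. For $s=\pm1/2$ it enters the well-posedness theory of scattering by screens \cite[\S4]{CHM}.

Every $C^0$ open set is $s$-stable for all $s$ \cite[Theorem 3.29]{McL}, \cite[Lemma 3.15]{CHM}. Chandler-Wilde, Hewett and Moiola \cite[Theorem 3.24]{CHM} allowed the $C^0$ property to fail on a closed countable set $P$ with finitely many limit points in each bounded region, provided that $|s|\le1$ if $n\ge2$ and $|s|\le1/2$ if $n=1$. Later sufficient conditions cover thick domains whose boundary has measure zero \cite{CaHM}, interiors of self-similar attractors \cite{CCH} and, for positive integer $s$, domains satisfying a uniform capacity condition \cite{GLM}. See also \cite{HCH} for the role of measure density conditions.

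There is also an older literature in potential theory, presented in \cite[Chapter 11]{AH}. For $|s|\le1$ stability is classically described by thinness. At higher order, Hedberg \cite{He78,He81} and Hedberg and Wolff \cite{HW} gave sufficient conditions in terms of Bessel capacities, while examples of Hedberg \cite{He78} and Mateu \cite{Mat} show that the natural necessary condition in terms of these capacities is not sufficient. The known characterisation, which goes back to work of Netrusov, uses polynomial capacities \cite[Theorem 11.5.10]{AH}. Our main aim is to identify the geometry behind the higher order obstruction. Throughout we rely on the spectral synthesis theorem of Hedberg and Netrusov (Theorem \ref{thm:Net} below).

\subsection{Notation and basic definitions}

We use the spaces of \cite{CHM}. Thus $\|u\|_{H^s}^2=\int(1+|\xi|^2)^s|\hat u|^2$, and for open $V$ the norm $\|u\|_{H^s(V)}$ is the least $H^s(\R^n)$ norm of an extension of $u$ (zero if $V=\emptyset$). Separating real and imaginary parts, we may take all functions to be real. We write $\|\cdot\|_2$ for the $L^2$ norm, $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $x=(x',x_n)$. An open set is \emph{$C^0$ outside $P$} if, near each boundary point not in $P$, it is a rotated hypograph of a continuous function (a half-line if $n=1$).

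For $s\ne0$ we put
\begin{equation}\label{eq:pair}
t:=|s|,\qquad
(U,F):=\begin{cases}(\ol\Omega^{\,c},\Omega^c),&s>0,\\ (\Omega,\ol\Omega),&s<0.\end{cases}
\end{equation}
Then $U$ is open, $F\supset U$ is closed and $F\setminus U=\partial\Omega$. The equality $F=\ol U$ is automatic if $s<0$, and means $\Omega=\inter(\ol\Omega)$ if $s>0$. When $t>n/2$ we define $\sigma$ by
\begin{equation}\label{eq:sigma}
n/2-1<\sigma\le n/2,\qquad t-\sigma\in\N=\{1,2,\dots\}.
\end{equation}

For $\tau>0$, with $G_\tau$ the kernel of $(1-\Delta)^{-\tau/2}$, the Bessel capacity is
\[
\ccap_\tau(E):=\inf\{\|f\|_2^2: f\ge0,\ G_\tau*f\ge1\text{ on }E\}.
\]
We write $\ccap_0$ for Lebesgue measure, and ``$\tau$-q.e.'' for ``outside a set of zero $\ccap_\tau$''. For $0<\tau\le n/2$, a set $E$ is \emph{$\tau$-thin} at $x$ if
\[
\sum_{j\ge0}2^{j(n-2\tau)}\ccap_\tau\big(E\cap B_{2^{-j}}(x)\big)<\infty,
\]
and \emph{$\tau$-thick} at $x$ otherwise.

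For $n\ge2$, a \emph{$\tau$-graph} is the image $\Sigma$ under a rigid motion of $\{x:x_n=g(x')\}$, where $g$ is Lipschitz and $g\in H^{\tau+1/2}(\R^{n-1})$. Given $\Sigma$ we set $d(y):=\dist(y,\Sigma)$ and
\[
U_\Sigma:=\bigcup_{y\in U\setminus\Sigma}B_{d(y)/2}(y).
\]
So $U_\Sigma$ is obtained by inflating each point of $U$ in proportion to its distance from $\Sigma$.

\subsection{Overview of main results}

\paragraph{\bf A Wiener criterion.}
Theorem \ref{thm:wiener} characterises stability for every $\Omega$, $n$ and $s\ne0$ by the divergence, quasi-everywhere on $\partial\Omega$, of finitely many series. These series involve polynomials, and the theorem is a pointwise counterpart of the characterisation in \cite{AH}. (The case $s=0$ is elementary: stability then means $\ccap_0(\partial\Omega)=0$ \cite[Lemma 3.16]{CHM}.)

\paragraph{\bf A geometric criterion, and periodicity.}
Theorem \ref{thm:geom} removes the polynomials for all $s$ when $n\le3$, and for $|s|\le3/2$ in any dimension. For $n\le3$ and $|s|>n/2$ the criterion is that $F=\ol U$ and that $U_\Sigma$ is $\sigma$-thick $\sigma$-q.e.\ on $\Sigma\cap\partial\Omega$ for every $\sigma$-graph $\Sigma$. This depends only on the sign of $s$ and on $s$ modulo $1$. For example, in $\R^2$ and $\R^3$, stability in $H^2$ is equivalent to stability in $H^m$ for any one integer $m\ge2$. Theorem \ref{thm:four} shows that both the criterion and the periodicity fail for each $n\ge4$. For $n\ge4$ and $|s|>3/2$, Theorem \ref{thm:wiener} remains the only criterion we obtain for arbitrary $\Omega$.

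\paragraph{\bf Exceptional boundary sets.}
Theorem \ref{thm:P} is the optimal form of \cite[Theorem 3.24]{CHM}. For every $n$ and $s$ it determines exactly which closed sets $P$ are permissible. The condition is $\ccap_{|s|}(P)=0$ if $|s|\le n/2$. If $|s|>n/2$, it is that $P$ meets every $\sigma$-graph in a set of zero $\ccap_\sigma$. This last case, Theorem \ref{thm:geom}(ii) and the periodicity are the main contributions of the paper, and appear to be new.

\paragraph{\bf Applications.}
In \S\ref{sec:app} we answer two questions from \cite[\S3.5]{CHM}. In particular, for $s<-n/2$, every open set is $s$-stable if and only if $n=1$, or $n=2$ and $m<|s|\le m+1/2$ for some $m\in\N$. We also show that every Jordan domain is $s$-stable for all $|s|>1/2$.

\section{Preliminary results}

Fix a radial $\phi\in\scrD(B_2)$ equal to $1$ on $B_1$, and let $S_j$ be the Fourier multiplier with symbol $\phi(2^{-j}\xi)$. The \emph{dyadic pieces} of $u$ are $u_0=S_0u$ and $u_j=S_ju-S_{j-1}u$ for $j\ge1$. Then $\|u\|_{H^\tau}^2$ is comparable to $\sum_j4^{j\tau}\|u_j\|_2^2$. Fix also $\eta\in\scrD(\R)$ with $0\le\eta\le1$, $\eta=1$ on $[-1,1]$ and $\supp\eta\subset[-2,2]$.

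\subsection{Capacity and thinness}

We use the following facts from \cite[Chapters 2, 5 and 6]{AH}; the first two assertions of (P3) are due in this generality to \cite{HW}.

\begin{enumerate}[(P1)]
\item $\ccap_\tau$ is a countably subadditive outer capacity, and a Borel set of positive capacity has a compact subset of positive capacity. If $\ccap_\tau(E)=0$ then $\ccap_{\tau'}(E)=0$ for $\tau'<\tau$. If $\tau>n/2$, only the empty set has zero capacity. If $\tau\le n/2$, then $\ccap_\tau(E)=0$ when $\mathcal H^{n-2\tau}(E)<\infty$, and $\ccap_\tau(E)>0$ when $\dimH E>n-2\tau$. In particular, points have zero capacity for $\tau\le n/2$, and Lipschitz graphs have zero capacity exactly when $\tau\le1/2$.
\item If $u\in H^\tau(\R^n)$, $\tau>0$, then $\tau$-q.e.\ point is a Lebesgue point of $u$, so that $\lim_jS_ju(x)$ exists $\tau$-q.e. \emph{Pointwise values of $u$ always refer to this limit.} We have $\ccap_\tau\{|u|\ge\delta\}\le\delta^{-2}\|u\|^2_{H^\tau}$. A sequence converging in $H^\tau$ has a subsequence converging $\tau$-q.e., and uniformly outside open sets of arbitrarily small capacity.
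\item Let $0<\tau\le n/2$ and $V\subset\R^n$. The set of points at which $V$ is $\tau$-thin is Borel, and meets $V$ in a set of zero capacity (the Kellogg property). If $V$ is $\tau$-thin at every point of $K$, then (the Choquet property)
\begin{equation}\label{eq:choquet}
\inf\{\ccap_\tau(V\cap G):G\supset K,\ G\text{ open}\}=0.
\end{equation}
If $u\in H^\tau(\R^n)$ then, for $\tau$-q.e.\ $x$, the set $\{|u-u(x)|\ge\delta\}$ is $\tau$-thin at $x$ for every $\delta>0$ (fine continuity).
\item If $0<\tau\le n/2$ and $\mu$ is a finite positive measure, then $\sum_{j\ge0}2^{j(n-2\tau)}\mu(B_{2^{-j}}(x))<\infty$ for $\tau$-q.e.\ $x$.
\end{enumerate}

\begin{thm}[Hedberg, Netrusov; {\cite{He81,Ne}, \cite[\S10.1]{AH}}]\label{thm:Net}
Let $t>0$, $F\subset\R^n$ be closed and $u\in H^t(\R^n)$. Then $u\in\tH^t(F^c)$ if and only if $\partial^\alpha u=0$ $(t-|\alpha|)$-q.e.\ on $F$ for every $|\alpha|<t$.
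\end{thm}

\subsection{Dyadic decompositions}

For smooth $f$ and $j\ge0$ put
\[
[f]_j(x):=\sum_{|\alpha|\le M}2^{-j|\alpha|}|\partial^\alpha f(x)|,
\]
where $M$ is an integer exceeding all the Sobolev orders in use. Estimates for $[\,\cdot\,]_j$ below hold for every such $M$, with constants depending on $M$ but not on $j$. Note that $[fg]_j\le C[f]_j[g]_j$, and that $[f]_j\le[f]_i$ for $i\le j$. The next lemma, and its use with telescoping sums, are standard in paradifferential calculus \cite{Me}.

\begin{lem}\label{lem:syn}
If $\tau>0$ and $f_j\in C^\infty(\R^n)$ satisfy $A:=\sum_j4^{j\tau}\|[f_j]_j\|_2^2<\infty$, then $\sum_jf_j$ converges in $H^\tau$, with squared norm at most $CA$.
\end{lem}
\begin{proof}
The $i$th dyadic piece of $f_j$ has $L^2$ norm at most $C\min(1,2^{(j-i)M})\|[f_j]_j\|_2$. Multiply by $2^{i\tau}$ and use Young's inequality for sequences, noting that $0<\tau<M$.
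\end{proof}

Let $\kappa_j(x):=2^{jn}(1+4^j|x|^2)^{-n}$. For $u\in H^\tau(\R^n)$ and $0<\lambda\le\tau$ define the \emph{majorants}
\[
a_j:=\Big(\kappa_j*\sum_{i\ge j}4^{(i-j)\lambda}|u_i|^2\Big)^{1/2}.
\]

\begin{lem}\label{lem:maj}
The $a_j$ are smooth, and the following hold with constants independent of $u$ and $j$.
\begin{enumerate}[(i)]
\item $[a_j]_j\le Ca_j$, and $a_j(y)\le Ca_j(x)$ for $|x-y|\le2^{1-j}$.
\item $[u_j]_j^2\le C\kappa_j*|u_j|^2\le Ca_j^2$.
\item $2^{jn}\int_{B_{2^{-j}}(x)}|u-S_ju|^2\le Ca_j(x)^2$. If $\lambda>n/2$ then $|u-S_ju|\le Ca_j$ everywhere.
\item If $\lambda<\tau$ then $\sum_j4^{j\tau}\|a_j\|_2^2\le C\|u\|_{H^\tau}^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Either $a_j\equiv0$ or $a_j>0$ everywhere. Part (i) follows from $[\kappa_j]_j\le C\kappa_j$, the chain rule, and $\kappa_j(y)\le C\kappa_j(x)$ for $|x-y|\le2^{1-j}$. For (ii), write $u_j=2^{jn}\rho(2^j\cdot)*u_j$ with a fixed Schwartz function $\rho$, differentiate and use Cauchy--Schwarz. The first part of (iii) follows from $|\sum_{i>j}u_i|^2\le C\sum_{i>j}4^{(i-j)\lambda}|u_i|^2$. For the second, (ii) and $\kappa_i\le2^{(i-j)n}\kappa_j$ give $|u_i|\le C2^{(i-j)(n/2-\lambda)}a_j$ for $i>j$. For (iv), integrate and change the order of summation.
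\end{proof}

Let $\cP_k$ be the space of homogeneous polynomials of degree $k$, with norm $|p|:=\max_{|\alpha|=k}|\partial^\alpha p|$. The following is a square-summable version of the familiar quasi-everywhere differentiability of Sobolev functions.

\begin{lem}\label{lem:blow}
Let $u\in H^t(\R^n)$, let $0\le k<t$ be an integer, and suppose $\tau:=t-k\le n/2$. For $\tau$-q.e.\ $x$ such that $\partial^\alpha u(x)=0$ for all $|\alpha|<k$, there are $p_j\in\cP_k$, converging to $\sum_{|\alpha|=k}\partial^\alpha u(x)y^\alpha/\alpha!$, with
\[
\sum_{j\ge0}\big\|2^{jk}u(x+2^{-j}\cdot)-p_j\big\|^2_{H^t(B_1)}<\infty.
\]
\end{lem}
\begin{proof}
Use the majorants with $\lambda=t$, and let $\mu$ be the finite measure with density $\sum_i4^{it}|u_i|^2$. Splitting $\kappa_j$ over dyadic annuli gives
\[
\sum_j4^{jk}a_j(x)^2\le\sum_j4^{-j\tau}\kappa_j*\mu(x)\le C\mu(\R^n)+C\sum_i2^{i(n-2\tau)}\mu(B_{2^{-i}}(x)).
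\]
By (P4) and (P2), for $\tau$-q.e.\ $x$ the sequence $\eps_j:=2^{jk}a_j(x)$ is in $\ell^2$, and $\partial^\alpha S_ju(x)\to\partial^\alpha u(x)$ for $|\alpha|\le k$. Fix such a point at which the derivatives of order less than $k$ vanish, and translate it to $0$.

Let $T_l$ denote the Taylor polynomial of degree $l$ at $0$, with $T_{-1}=0$. Put $p_j:=(T_k-T_{k-1})S_ju$ and $R_jf:=2^{jk}f(2^{-j}\cdot)$, so that $R_jp_j=p_j$. Since $\sum_iT_{k-1}u_i=0$,
\[
u-p_j=\sum_{i\le j}(u_i-T_ku_i)-\sum_{i>j}T_{k-1}u_i+\sum_{i>j}u_i.
\]
By Lemma \ref{lem:maj}(i),(ii) and Taylor's theorem,
\[
\|R_j(u_i-T_ku_i)\|_{C^M(B_2)}\le C2^{i-j}\eps_i\quad(i\le j),\qquad
\|R_jT_{k-1}u_i\|_{C^M(B_2)}\le C2^{j-i}\eps_i\quad(i>j).
\]
For the last sum take $\zeta\in\scrD(B_2)$ equal to $1$ on $B_1$. By Lemma \ref{lem:maj}(ii) and the elementary bound $\kappa_j*\kappa_{j+l}\le C\kappa_j$, we have for $l\ge1$
\[
\|[\zeta R_ju_{j+l}]_l\|_2^2\le C4^{jk}\big(\kappa_j*|u_{j+l}|^2\big)(0).
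\]
Lemma \ref{lem:syn} then gives $\|\zeta R_j\sum_{i>j}u_i\|_{H^t}\le C\eps_j$. Altogether $\|R_ju-p_j\|_{H^t(B_1)}\le C\sum_i2^{-|i-j|}\eps_i$, which is square summable in $j$.
\end{proof}

\section{When is $\tH^s(\Omega)=H^s_{\ol\Omega}$?}

In this section $\Omega$ is a non-empty open set and, for $s\ne0$, $t$, $U$, $F$ and $\sigma$ are as in \eqref{eq:pair} and \eqref{eq:sigma}.

\subsection{Reduction to the vanishing of derivatives}

\begin{lem}\label{lem:red}
Let $s\neq0$.
\begin{enumerate}[(i)]
\item $\Omega$ is $s$-stable if and only if every $u\in H^t(\R^n)$ vanishing on $U$ satisfies $\partial^\alpha u=0$ $(t-|\alpha|)$-q.e.\ on $F$, for all $|\alpha|<t$.
\item If $\Omega$ is not $s$-stable, there are $u\in H^t(\R^n)$ vanishing on $U$, an integer $0\le k<t$ and a compact set $E\subset\partial\Omega$ such that, with $\tau:=t-k$,
\[
\ccap_\tau(E)>0,\qquad \partial^\alpha u=0\text{ on }E\text{ for }|\alpha|<k,\qquad \partial^\beta u\ne0\text{ at every point of }E,
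\]
for some fixed $\beta$ with $|\beta|=k$. If $\tau>n/2$ then $E\cap\ol U=\emptyset$. If $\Omega$ is $C^0$ outside a closed set $P$, we may take $E\subset P$.
\end{enumerate}
\end{lem}
\begin{proof}
Stability is equivalent to $\tH^t(F^c)=H^t_{U^c}$. This is the definition for $s>0$, and is the duality result \cite[Lemma 3.26]{CHM} for $s<0$. So (i) is Theorem \ref{thm:Net}.

For (ii), take $u$ violating the condition in (i), let $k$ be the least order at which it does so, and use (P1). All derivatives of $u$ vanish on $U$, and those of order $k$ are continuous if $\tau>n/2$. Finally, suppose $\Omega$ is $C^0$ near $x\in\partial\Omega$. Then $U$ and $F^c$ are locally the two sides of a continuous graph. If $\zeta$ is a cut-off function supported close to $x$, suitable small translates of $\zeta u$ have compact support in $F^c$. Mollifying them shows that $\zeta u\in\tH^t(F^c)$. By Theorem \ref{thm:Net} and a countable covering, $\ccap_\tau(E\setminus P)=0$.
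\end{proof}

In the situation of (ii) with $k\ge1$, some derivative $v$ of $u$ of order $k-1$ satisfies
\begin{equation}\label{eq:v}
v\in H^{\tau+1}(\R^n),\qquad v=0\text{ on }U\cup E,\qquad\nabla v\ne0\text{ on }E.
\end{equation}

\subsection{A Wiener criterion}

For $x\in\R^n$ put $U^{x,j}:=B_1\cap2^j(U-x)$ and
\[
W_k(x):=\sum_{j\ge0}\ \min_{p\in\cP_k,\ |p|=1}\|p\|^2_{H^t(U^{x,j})}.
\]
Series of a similar form were introduced by Mayboroda and Maz'ya \cite{MM} for a different problem, the regularity of a single boundary point for the polyharmonic equation.

\begin{thm}\label{thm:wiener}
Let $s\ne0$. Then $\Omega$ is $s$-stable if and only if, for every integer $0\le k<t$, $W_k(x)=\infty$ for $(t-k)$-q.e.\ $x\in\partial\Omega$.
\end{thm}
\begin{proof}
Suppose $\Omega$ is $s$-stable. Fix $k$, $\tau=t-k$, $x\in F$ and $j$. Let $p$ attain the $j$th minimum, let $h\in H^t(\R^n)$ be the extension of $p|_{U^{x,j}}$ of least norm, and choose $|\beta|=k$ with $|\partial^\beta p|=1$. Take $\zeta\in\scrD(B_1)$ equal to $1$ on $B_{1/2}$. The function $(\zeta(p-h))(2^j(\cdot-x))$ vanishes on $U$. By Lemma \ref{lem:red}(i),
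\[
|(\partial^\beta h)(2^j(\cdot-x))|=1\qquad\tau\text{-q.e.\ on }F\cap B_{2^{-j-1}}(x).
\]
If $\tau>n/2$, the Sobolev embedding gives $\|h\|_{H^t}\ge c>0$ for all $j$, so $W_k(x)=\infty$. If $\tau\le n/2$, (P2) and scaling give
\[
\ccap_\tau\big(F\cap B_{2^{-j-1}}(x)\big)\le2^{j(2\tau-n)}\|h\|^2_{H^t}.
\]
So $F$ is $\tau$-thin at every $x\in F$ with $W_k(x)<\infty$. These points have zero capacity by the Kellogg property.

Conversely, suppose $\Omega$ is not $s$-stable, and take $u,k,\tau,E$ from Lemma \ref{lem:red}(ii). If $\tau>n/2$ and $x\in E$, then $U^{x,j}=\emptyset$ for large $j$, so $W_k(x)<\infty$. If $\tau\le n/2$, Lemma \ref{lem:blow} applies at $\tau$-q.e.\ $x\in E$, and $|p_j|$ has a positive limit. Since $u(x+2^{-j}\cdot)$ vanishes on $U^{x,j}$, we get $\sum_j\|p_j\|^2_{H^t(U^{x,j})}<\infty$, and again $W_k(x)<\infty$.
\end{proof}

\subsection{A geometric criterion}

The results of this subsection rest on two propositions, proved in \S\ref{sec:proofs}. The first extracts a graph from a function satisfying \eqref{eq:v}. The second goes in the opposite direction, and produces functions of arbitrarily high smoothness. In both, $U$ may be any open set.

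\begin{prop}\label{prop:A}
Let $0<\tau\le n/2$, and let $v$ satisfy \eqref{eq:v} for a compact set $E$ with $\ccap_\tau(E)>0$. Then $\tau>1/2$, and there is a $\tau$-graph $\Sigma$ with $\ccap_\tau(E\cap\Sigma)>0$. If $\tau+1>n/2$, then $\Sigma$ can be chosen so that $U_\Sigma$ is $\tau$-thin at each point of a subset of $E\cap\Sigma$ of positive $\ccap_\tau$.
\end{prop}

\begin{prop}\label{prop:B}
Let $0<\tau\le n/2$ and let $K$ be compact with $\ccap_\tau(K)>0$. Suppose that either
\begin{enumerate}[(a)]
\item $k=0$ and \eqref{eq:choquet} holds with $V=U$; or
\item $k\in\N$, $K$ lies in a $\tau$-graph $\Sigma$, and \eqref{eq:choquet} holds with $V=U_\Sigma$.
\end{enumerate}
Then there is $u\in H^{\tau+k}(\R^n)$, vanishing on $U$, with a derivative of order $k$ that is non-zero on a subset of $K$ of positive $\ccap_\tau$.
\end{prop}

\begin{thm}\label{thm:geom}
Let $s\ne0$.
\begin{enumerate}[(i)]
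\item If $t\le n/2$, the following condition is necessary for $s$-stability, and is sufficient when $t\le3/2$:
\[
\text{$U$ is $t$-thick at $t$-q.e.\ point of $\partial\Omega$.}
\]
\item If $t>n/2$, the following condition is necessary for $s$-stability, and is sufficient when $n\le3$: $F=\ol U$ and, if $\sigma>1/2$,
\[
\text{for every $\sigma$-graph $\Sigma$, $U_\Sigma$ is $\sigma$-thick at $\sigma$-q.e.\ point of $\Sigma\cap\partial\Omega$.}
\]
\end{enumerate}
In particular, for $n\le3$ these conditions characterise $s$-stability for every $s\ne0$.
\end{thm}
\begin{proof}
If $t>n/2$ and $x\in F\setminus\ol U$, a bump function at $x$ violates Lemma \ref{lem:red}(i). If either thickness condition fails, it fails at every point of a compact set $K\subset\partial\Omega$ of positive capacity. By the Choquet property, Proposition \ref{prop:B} applies, with $(\tau,k)=(t,0)$ in (i) and $(\tau,k)=(\sigma,t-\sigma)$ in (ii). The resulting $u$ violates Lemma \ref{lem:red}(i). This proves necessity.

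Now suppose $\Omega$ is not $s$-stable, and take $u,k,\tau,E$ from Lemma \ref{lem:red}(ii). Let $t\le\min(n/2,3/2)$. If $k\ge1$ then $\tau\le1/2$, contradicting Proposition \ref{prop:A}. So $k=0$. As $u=0$ on $U$ and $u\ne0$ on $E$, fine continuity shows that $U$ is $t$-thin at $t$-q.e.\ point of $E$. Thus the condition in (i) fails.

Let $t>n/2$, $n\le3$ and $F=\ol U$. Then $\tau\le n/2$, so $k\ge1$ and $\sigma-\tau$ is a non-negative integer. Proposition \ref{prop:A} gives $\tau>1/2$. Since $\sigma\le3/2$, this forces $\tau=\sigma$. Hence $\tau+1>n/2$, and the last part of Proposition \ref{prop:A} shows that the condition in (ii) fails.
\end{proof}

\begin{cor}\label{cor:per}
Let $n\le3$, and let $s,s'$ be both greater than $n/2$ or both less than $-n/2$, with $s-s'\in\mathbb Z$. Then an open set is $s$-stable if and only if it is $s'$-stable.
\end{cor}
\begin{proof}
The sets $U$, $F$ and the number $\sigma$ are the same for $s$ and $s'$.
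\end{proof}

\subsection{Sets that are $C^0$ outside an exceptional set}\label{sec:P}

Our counterexamples are of a type used by Hedberg \cite{He78}. Let $K\ne\emptyset$ be compact, and let $(z_i)$ be a bounded sequence of distinct points of $K^c$ whose set of limit points is $K$. Choose $r_i>0$ so that the closed balls $\ol{B_{2r_i}(z_i)}$ are disjoint from each other and from $K$, and put
\begin{equation}\label{eq:balls}
U:=\bigcup_iB_{r_i}(z_i),\qquad\Omega:=U\ \text{ if }s\le0,\qquad\Omega:=\ol U^{\,c}\ \text{ if }s>0.
\end{equation}
The balls accumulate only on $K$, and every point of $K$ is a limit of points of the spheres $\partial B_{r_i}(z_i)$. It follows that $U=\inter(\ol U)$, that $\Omega=\inter(\ol\Omega)$, that $K\subset\partial\Omega$ and that $\Omega$ is $C^0$ outside $K$. For $s\ne0$ the pair \eqref{eq:pair} is $(U,\ol U)$.

\begin{thm}\label{thm:P}
Let $n\ge1$, $s\in\R$ and let $P\subset\R^n$ be closed. Consider all open sets $\Omega$ that are $C^0$ outside $P$ and, if $s>n/2$, satisfy $\Omega=\inter(\ol\Omega)$. All of these sets satisfy $\tH^s(\Omega)=H^s_{\ol\Omega}$ if and only if one of the following holds:
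\begin{enumerate}[(i)]
\item $|s|\le n/2$ and $\ccap_{|s|}(P)=0$;
\item $|s|>n/2$, and either $\sigma\le1/2$ or $\ccap_\sigma(P\cap\Sigma)=0$ for every $\sigma$-graph $\Sigma$.
\end{enumerate}
\end{thm}

The requirement $\Omega=\inter(\ol\Omega)$ loses nothing, since it is necessary for stability when $s>n/2$.

\begin{proof}
\emph{Sufficiency.} For $s=0$, note that $\partial\Omega\setminus P$ has measure zero. Let $s\ne0$, suppose $\Omega$ is not $s$-stable, and take $k,\tau$ and $E\subset P$ from Lemma \ref{lem:red}(ii). If $t\le n/2$, then $\ccap_t(P)>0$ by (P1), so (i) fails.

Let $t>n/2$. As $F=\ol U$, we have $\tau\le n/2$, so $k\ge1$ and $\sigma-\tau$ is a non-negative integer. By Proposition \ref{prop:A}, $\sigma\ge\tau>1/2$, and if $\tau=\sigma$ then (ii) fails. If instead $\tau\le\sigma-1$, then
\[
\dimH E\ge n-2\tau\ge n-2\sigma+2.
\]
Put $\delta:=n-2\sigma+3/2>1$. Then $E$ has a compact subset of positive finite $\mathcal H^\delta$ measure \cite[Theorem 8.13]{Ma}. By the Marstrand--Mattila slicing theorem \cite[Theorem 10.10]{Ma}, some hyperplane meets this subset in a set of dimension $\delta-1>n-2\sigma$. That set has positive $\ccap_\sigma$, and hyperplanes are $\sigma$-graphs. So again (ii) fails.

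\emph{Necessity.} Suppose that neither (i) nor (ii) holds. If $|s|\le n/2$, put $\tau=|s|$ and $X=\R^n$. Otherwise put $\tau=\sigma$, and let $X=\Sigma$ be a $\sigma$-graph with $\ccap_\sigma(P\cap\Sigma)>0$. In both cases $P\cap X$ has a compact subset of positive $\ccap_\tau$. Remove from it open balls, of sufficiently small total capacity, centred at a countable dense subset of $X$. This leaves a compact set $K\subset P$ of positive capacity which is nowhere dense in $X$.

We can therefore carry out the construction \eqref{eq:balls} with $z_i\in X$ and $\ccap_\tau(B_{2r_i}(z_i))\le2^{-i}$. If $s=0$, then $\partial\Omega\supset K$ has positive measure, and we are done. Otherwise let $V=U$ in the first case and $V=U_\Sigma$ in the second. Then $V\subset\bigcup_iB_{2r_i}(z_i)$. Taking $G$ to be the complement of the first $N$ closed balls $\ol{B_{2r_i}(z_i)}$ and letting $N\to\infty$ gives \eqref{eq:choquet}. By Proposition \ref{prop:B} and Lemma \ref{lem:red}(i), $\Omega$ is not $s$-stable.
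\end{proof}

\begin{cor}
The conclusion of Theorem \ref{thm:P} holds for all $s\in\R$ simultaneously if and only if $\ccap_{n/2}(P)=0$. In particular it holds for every closed countable $P$.
\end{cor}
\begin{proof}
Take $s=n/2$ for necessity, and use (P1) for sufficiency.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:A} and \ref{prop:B}}\label{sec:proofs}

The first proof is a dyadic form of Lipschitz truncation, an idea familiar from Lusin-type approximation in capacity \cite{MZ}.

\begin{proof}[Proof of Proposition \ref{prop:A}]
\emph{Step 1: normalisation.} Let $a_j$ be the majorants of $v$, with $0<\lambda<\tau+1$, and with $\lambda>n/2$ if $\tau+1>n/2$. Put $c_j:=2^ja_j$. Then $\sum_j4^{j\tau}\|c_j\|_2^2<\infty$, so by Lemma \ref{lem:syn} the tails $A_J:=\sum_{j>J}c_j$ tend to $0$ in $H^\tau$. By (P2), these pointwise sums agree $\tau$-q.e.\ with the representatives fixed there.

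As $A_J$ decreases with $J$, (P2) gives a compact $K\subset E$ of positive capacity on which $A_J\to0$ uniformly, $S_jv\to0$ and $\nabla S_jv\to\nabla v$. By countable subadditivity, some point of $K$ has the property that each of its neighbourhoods meets $K$ in positive capacity. After a rigid motion and multiplication of $v$ by a constant, this point is $0$ and $\nabla v(0)=e_n$.

By Lemma \ref{lem:maj}(i) there is $C_1\ge1$ with $c_i(y)\le C_1c_i(x)$ for $|x-y|\le2^{-i}$. Let $\eps>0$ be small. In the bounds of the form $C\eps$ below, $C$ is independent of $\eps$ and $J$. Fix $J$ such that $A_J<\eps/(2C_1)$ on $K$. Then $|\nabla S_Jv(0)-e_n|\le C\eps$. Let $\ell(x):=S_Jv(0)+x_n$, take $\zeta\in\scrD(B_2)$ equal to $1$ on $B_1$, and put
\[
h_J:=\ell+\zeta(\cdot/r)(S_Jv-\ell).
\]
For small $r>0$ we have $|\nabla h_J-e_n|\le C\eps$ on $\R^n$, while $h_J=S_Jv$ and $c_{J+1}\le\eps$ on $B_r$.

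\emph{Step 2: truncation.} For $j>J$ put
\[
b_j:=\sum_{J<i\le j}c_i,\qquad w_j:=\eta(b_j/\eps)\,v_j,\qquad h_j:=h_{j-1}+w_j,
\]
where $v_j$ are the dyadic pieces of $v$. Since $[b_j]_j\le Cb_j$, the chain rule gives $[\eta(b_j/\eps)]_j\le C$. Hence
\begin{equation}\label{eq:w}
[w_j]_j\le C2^{-j}c_j\mathbf 1_{\{b_j\le2\eps\}},\qquad\sum_{j>J}c_j\mathbf 1_{\{b_j\le2\eps\}}\le2\eps.
\end{equation}
So $h_j$ converges uniformly to a function $h$, with $|h-h_j|\le C\eps2^{-j}$. For $0\le\theta\le1$, the functions $h_{j,\theta}:=h_{j-1}+\theta w_j$ satisfy
\[
|\nabla h_{j,\theta}-e_n|\le C\eps\le1/2,\qquad|\partial^\alpha h_{j,\theta}|\le C_\alpha2^{j(|\alpha|-1)}\quad(|\alpha|\ge1),
\]
with $C_\alpha$ independent of $j$ and $\theta$. It follows that $\Sigma:=\{h=0\}$ is the graph of a Lipschitz function $g$ (a single point if $n=1$), and that $d(y)\le2|h(y)|$. On $K\cap B_r$ we have $b_j<\eps$ for all $j$, so $h=\lim_jS_jv=0$ there. Thus $K\cap B_r\subset\Sigma$. Since $K\cap B_r$ has positive capacity, (P1) gives $\tau>1/2$, and so $n\ge2$.

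\emph{Step 3: regularity of the graph.} The zero set of $h_{j,\theta}$ is the graph of a smooth function $\gamma_{j,\theta}$, with $\gamma_{j,1}=\gamma_{j+1,0}$. The implicit function theorem, applied to $2^jh_{j,\theta}(2^{-j}\cdot)$, gives $|\partial^\alpha\gamma_{j,\theta}|\le C_\alpha'2^{j(|\alpha|-1)}$ for $|\alpha|\ge1$. Also
\[
\partial_\theta\gamma_{j,\theta}(x')=-\frac{w_j}{\partial_nh_{j,\theta}}\big(x',\gamma_{j,\theta}(x')\big).
\]
By \eqref{eq:w} and the chain rule, $[\partial_\theta\gamma_{j,\theta}]_j(x')\le C2^{-j}c_j(x',\gamma_{j,\theta}(x'))$. Averaging over vertical segments of length $2^{-j}$ and using Lemma \ref{lem:maj}(i), we get $\int c_j(x',\gamma_{j,\theta}(x'))^2\,dx'\le C2^j\|c_j\|_2^2$. Therefore
\[
\sum_{j>J}4^{j(\tau+1/2)}\big\|[\gamma_{j,1}-\gamma_{j,0}]_j\big\|^2_{L^2(\R^{n-1})}\le C\sum_{j>J}4^{j\tau}\|c_j\|_2^2<\infty.
\]
Now $\gamma_{j,1}\to g$ uniformly, and $\gamma_{J+1,0}+S_Jv(0)\in\scrD(\R^{n-1})$. By Lemma \ref{lem:syn}, $g+S_Jv(0)\in H^{\tau+1/2}(\R^{n-1})$. So $\Sigma$ is a $\tau$-graph.

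\emph{Step 4: thinness.} Suppose $\tau+1>n/2$, and let $y\in U\cap B_r$. As $v$ vanishes near $y$, $\nabla S_jv(y)\to0$. If $b_j(y)\le\eps$ for all $j$, we would have $|\nabla S_jv(y)-e_n|\le C\eps\le 1/2$ for all $j\ge J$, which is impossible. So there is $j>J$ with $b_j(y)\le\eps<b_{j+1}(y)$. Then $h_j(y)=S_jv(y)$. Since $v(y)=0$, Lemma \ref{lem:maj}(iii) gives
\[
|h_j(y)|\le C2^{-j}c_j(y)\le C\eps2^{-j}.
\]
Hence $|h(y)|\le C\eps2^{-j}$, and $d(y)\le2^{-j}$ if $\eps$ is small enough. On $B_{d(y)/2}(y)\subset B_{2^{-j-1}}(y)$ we thus have $A_J\ge b_{j+1}>\eps/C_1$.

If $B_{d(y)/2}(y)$ meets $B_{r/2}$, then $y\in B_r$, because $d(y)\le|y|$. So
\[
U_\Sigma\cap B_{r/2}\subset\{A_J>\eps/C_1\}.
\]
But $A_J<\eps/(2C_1)$ on $K$. By fine continuity of $A_J$, the set $U_\Sigma$ is $\tau$-thin at $\tau$-q.e.\ point of $K\cap B_{r/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
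\emph{Step 1: cut-off functions.} We construct an open $G\supset K$, a set $K'\subset K$ of positive capacity, and smooth functions $\psi_j$, $j\ge0$, such that
\begin{gather}
[\psi_j]_j\le C,\qquad\sum_{j\ge1}4^{j\tau}\|[\psi_j-\psi_{j-1}]_j\|_2^2<\infty,\label{eq:psi1}\\
\psi_j=1\text{ near each point of }K',\qquad\psi_j(y)=0\text{ if }B_{2^{-j}}(y)\subset V\cap G.\label{eq:psi2}
\end{gather}
By \eqref{eq:choquet} we can choose $G$, and $\varphi\in H^\tau$ of arbitrarily small norm, with $\varphi\ge1$ a.e.\ on $V\cap G$. Let $a_j$ be the majorants of $\varphi$ with $\lambda=\tau/2$, and let $b_j:=\sum_{i\le j}a_i$. By Lemma \ref{lem:maj}(i)--(iii), the mean of $|\varphi|$ over $B_{2^{-j}}(y)$ is at most $Cb_j(y)$. So there is $\delta>0$, independent of $G$ and $\varphi$, such that $b_j(y)\ge2\delta$ whenever $B_{2^{-j}}(y)\subset V\cap G$.

By Lemmas \ref{lem:syn} and \ref{lem:maj}, $b_\infty:=\sum_ia_i$ has $H^\tau$ norm at most $C\|\varphi\|_{H^\tau}$. By (P2) we can therefore arrange that $K':=K\cap\{b_\infty<\delta\}$ has positive capacity. Put $\psi_j:=\eta(b_j/\delta)$. Then \eqref{eq:psi2} holds, and $[\psi_j]_j\le C$ because $[b_j]_j\le Cb_j$. In the same way, the formula
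\[
\psi_j-\psi_{j-1}=\frac{a_j}\delta\int_0^1\eta'\Big(\frac{b_{j-1}+\theta a_j}\delta\Big)\,d\theta
\]
gives $[\psi_j-\psi_{j-1}]_j\le Ca_j$. This proves \eqref{eq:psi1}.

\emph{Step 2: case (a).} Take $\zeta\in\scrD(G)$ equal to $1$ near $K$. By \eqref{eq:psi1} and Lemma \ref{lem:syn}, $\zeta\psi_j$ converges in $H^\tau$ to some $u$. By \eqref{eq:psi2} and (P2), $u=0$ on $U$ and $u=1$ $\tau$-q.e.\ on $K'$.

\emph{Step 3: case (b).} Choose coordinates in which $\Sigma=\{x_n=g(x')\}$, and put $h_j(x):=x_n-S_jg(x')$. As $g$ is Lipschitz,
\[
|S_jg-g|\le C2^{-j},\qquad|\partial^\alpha h_j|\le C_\alpha2^{j(|\alpha|-1)}\quad(|\alpha|\ge1).
\]
Let $\chi_j:=\eta(2^jh_j/L)$, with $L$ so large that $\chi_j=1$ on $\{d\le2^{2-j}\}$ for all $j$. Then $[\chi_j]_j\le C$, and $[h_j]_j+[h_{j-1}]_j\le C2^{-j}$ on $\supp\chi_j$. Moreover $\supp\chi_j$ meets each vertical line in a set of length at most $C2^{-j}$. For $j\ge1$ define
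\[
w_j:=\chi_j\big(h_j^k\psi_j-h_{j-1}^k\psi_{j-1}\big)=\chi_jh_j^k(\psi_j-\psi_{j-1})+\chi_j\psi_{j-1}(h_j^k-h_{j-1}^k).
\]
Since $h_{j-1}-h_j$ is the dyadic piece $g_j$ of $g$,
\[
4^{j(\tau+k)}\|[w_j]_j\|_2^2\le C4^{j\tau}\|[\psi_j-\psi_{j-1}]_j\|_2^2+C4^{j(\tau+1/2)}\|[g_j]_j\|^2_{L^2(\R^{n-1})}.
\]
The right side is summable, by \eqref{eq:psi1} and because $g\in H^{\tau+1/2}(\R^{n-1})$.

Take $\zeta\in\scrD(\R^n)$ equal to $1$ near $K$, with support so close to $K$ that $d(y)\le1$ and $B_{d(y)/2}(y)\subset G$ for $y\in\supp\zeta$. By Lemma \ref{lem:syn},
\[
u:=\zeta\Big(h_0^k\psi_0+\sum_{j\ge1}w_j\Big)
\]
converges in $H^{\tau+k}$. Let $y\in(U\setminus\Sigma)\cap\supp\zeta$, and let $i$ be least with $2^{-i}\le d(y)/2$. Then $d(y)<2^{2-i}$, so $\chi_j(y)=1$ for $j\le i$. By \eqref{eq:psi2}, $\psi_j(y)=0$ for $j\ge i$. At $y$, the terms up to index $i$ therefore telescope to $h_i^k\psi_i=0$, and all later terms vanish. So $u=0$ a.e.\ on $U$.

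Near a point of $K'$ the $j$th partial sum equals $h_j^k$, and $\partial_n^kh_j^k=k!$. By (P2), $\partial_n^ku=k!$ $\tau$-q.e.\ on $K'$.
\end{proof}

\section{Applications and examples}\label{sec:app}

\subsection{Two questions on negative orders}

Just before \cite[Theorem 3.19]{CHM} it is asked whether every open set is $s$-stable for $s<-n/2$. For $n\ge2$ and integer $s$, a negative answer already follows by duality from the examples in \cite[\S11.5]{AH}. Taking $P=\R^n$ in Theorem \ref{thm:P} gives the complete answer.

\begin{cor}\label{cor:all}
Let $s<-n/2$. Every open subset of $\R^n$ is $s$-stable if and only if $n=1$, or $n=2$ and $m<|s|\le m+1/2$ for some $m\in\N$. The same holds for $s>n/2$ among open sets with $\Omega=\inter(\ol\Omega)$.
\end{cor}
\begin{proof}
For $P=\R^n$, condition (ii) of Theorem \ref{thm:P} holds exactly when $\sigma\le1/2$.
\end{proof}

In particular, some planar open set is $(-3/2)$-stable but not $(-2)$-stable. So stability at one order does not imply stability at lower orders, and the hypothesis that $\inter(\ol\Omega)$ is $C^0$ cannot be dropped from \cite[Proposition 3.18(v)]{CHM}, as was asked there.

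\begin{example}
Let $P\subset\R^3$ be a finite union of line segments of positive length. Then $\ccap_\tau(P)=0$ exactly when $\tau\le1$, and each segment lies in a plane. So the sets in Theorem \ref{thm:P} are all $s$-stable exactly when $|s|\le1$, or $m+1/2<|s|\le m+1$ for some $m\in\N$.
\end{example}

\subsection{Planar domains}

For integer orders, results of the following kind go back to Hedberg \cite{He78}.

\begin{cor}
Let $n=2$ and $|s|>1/2$. If $U$ is connected and $F=\ol U$, then $\Omega$ is $s$-stable. In particular, every connected open set is $s$-stable for $s<-1/2$, and every Jordan domain is $s$-stable for $|s|>1/2$, even if its boundary has positive area.
\end{cor}
\begin{proof}
Let $1/2<\tau\le1$ and $x\in\ol U$. For small $r$, $U\cap B_r(x)$ contains an arc of diameter at least $r/2$. Orthogonal projection increases capacity by at most a constant factor \cite[\S5.2]{AH}. So $\ccap_\tau(U\cap B_r(x))$ is at least a constant times the capacity of a segment of length $r/2$. This is comparable to $r^{2-2\tau}$ if $\tau<1$, and to $1/\log(1/r)$ if $\tau=1$. Hence $U$ is $\tau$-thick at $x$.

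For any $\tau$-graph $\Sigma$, the set $U_\Sigma$ contains almost all of $U$. By the Lebesgue point property in (P2), a potential that is at least $1$ a.e.\ on an open set is at least $1$ $\tau$-q.e.\ there. So $U_\Sigma$ is also $\tau$-thick at $x$. Now apply Theorem \ref{thm:geom}.
\end{proof}

\subsection{Failure of periodicity for $n\ge4$}

The obstruction in higher dimensions is a pair of tangent hypersurfaces.

\begin{thm}\label{thm:four}
For every $n\ge4$ and each choice of sign, there is an open set in $\R^n$ that is $\pm(n/2+2)$-stable but not $\pm(n/2+1)$-stable. Consequently Corollary \ref{cor:per}, and the sufficiency in Theorem \ref{thm:geom}(ii), fail for every $n\ge4$.
\end{thm}
\begin{proof}
Let $K\subset\R^{n-1}=\{x_n=0\}$ be compact with $2<\dimH K<3$. Then $K$ has measure zero in $\R^{n-1}$. By (P1), $\ccap_{n/2-1}(K)>0$, while $\ccap_\tau(K)=0$ for $0<\tau\le n/2-2$.

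Choose $a\in C^\infty(\R^{n-1})$ with $0\le a\le1$ and zero set $K$. Let $Q\subset\R^{n-1}$ be a closed ball containing $K$ in its interior, and put
\[
Z:=\{(x',\pm a(x')):x'\in Q\setminus K\}.
\]
Taking a finite net in each of the compact sets $Z\cap\{2^{-l-1}\le a\le2^{-l}\}$, we obtain distinct points $z_i\in Z$, with limit set $K$, such that
\begin{equation}\label{eq:net}
\inf_i|z-z_i|\le a(z')^8\qquad\text{for all }z\in Z.
\end{equation}

Let $f\in\scrD(\R^n)$ equal $x_n^2-a(x')^2$ near $\ol Z$. Since $f(z_i)=0$ and points have zero $\ccap_{n/2}$, Theorem \ref{thm:Net} gives $f\in\tH^{n/2+1}(\{z_i\}^c)$. Subtracting from $f$ an approximation in $\scrD(\{z_i\}^c)$ and multiplying by a fixed cut-off, we find $f_i\in\scrD(\R^n)$ with $f_i=f$ near $z_i$ and $\|f_i\|_{H^{n/2+1}}\le2^{-i}$. We can take the supports of the $f_i$ to be disjoint from each other and from $K$. Define $U$ and $\Omega$ by \eqref{eq:balls}, with $r_i$ so small that $f_i=f$ on $B_{r_i}(z_i)$ and the other $f_l$ vanish there.

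The function $u:=f-\sum_if_i\in H^{n/2+1}$ vanishes on $U$. By (P2), $\partial_n^2u=2$ $(n/2-1)$-q.e.\ on $K$. So stability fails for $t=n/2+1$.

Suppose that it also fails for $t=n/2+2$. Lemma \ref{lem:red}(ii) gives $w\in H^t$ vanishing on $U$, an order $k$, and a set $E\subset K$. Here $k\ge2$ because $K\subset\ol U$, and $k\le3$ because $k<t$ and $\ccap_{t-k}(K)>0$. By Lemma \ref{lem:blow} there are $x\in K$ and $0\ne p\in\cP_k$ such that
\[
w^{(j)}:=2^{jk}w(x+2^{-j}\cdot)\to p\quad\text{in }H^t(B_1).
\]
Since $t\ge4$, after passing to a subsequence we have $w^{(j)}(y',\cdot)\to p(y',\cdot)$ in $C^3[-1/2,1/2]$ for a.e.\ $|y'|<1/2$. Fix such a $y'$ with $x'+2^{-j}y'\notin K$ for all $j$, and put $\delta_j:=2^ja(x'+2^{-j}y')>0$. As $a$ and $\nabla a$ vanish at $x'$, $\delta_j\to0$.

By the Sobolev embedding, $w\in C^{1,1/2}$. Both $w$ and $\nabla w$ vanish at each $z_i$, so \eqref{eq:net} gives $|w|+|\nabla w|\le Ca^4$ on $Z$. Since $k\le3$, it follows that for large $j$
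\[
|w^{(j)}(y',\pm\delta_j)|+|\partial_nw^{(j)}(y',\pm\delta_j)|\le C\delta_j^4.
\]
Let $q_j$ be the cubic with the same values and first derivatives at $\pm\delta_j$ as $w^{(j)}(y',\cdot)$. By scaling, its derivatives of order at most $3$ are $O(\delta_j)$ on $[-\delta_j,\delta_j]$. The difference $w^{(j)}(y',\cdot)-q_j$ has two double zeros. By Rolle's theorem, each of its derivatives of order $l\le3$ vanishes somewhere in $[-\delta_j,\delta_j]$. Letting $j\to\infty$, we get $\partial_n^lp(y',0)=0$ for $0\le l\le3$ and a.e.\ $|y'|<1/2$. As $p$ has degree at most $3$, $p=0$, a contradiction.

Finally, $\sigma=n/2$ for both orders. The condition in Theorem \ref{thm:geom}(ii) holds, being necessary for stability at $t=n/2+2$. It is therefore not sufficient at $t=n/2+1$.
\end{proof}

\end{document}
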